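\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,bbm,booktabs,geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\DeclarePairedDelimiter{\dual}{\langle}{\rangle}
\DeclareMathOperator{\Ran}{Ran}
\renewcommand{\phi}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Cc}{\mathcal{C}}
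\newcommand{\hh}{\mathbbm{h}}
\newcommand{\de}{\mathrm{d}}
\newcommand{\n}{\boldsymbol{n}}

\begin{document}

\begin{center}
{\LARGE\textbf{Identifying early tumour states: uniqueness\\[1mm] for weak solutions and exact stability rates}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}\noindent
We study the recovery of earlier states of a Cahn--Hilliard-reaction-diffusion tumour model with chemotaxis from a measurement at a final time $T$. Uniqueness and conditional stability were known for strong solutions. We prove backward uniqueness for all weak solutions, with a $\Cc^2$ potential and locally Lipschitz reaction coefficients. For bounded Lipschitz coefficients, we then find the worst-case error to leading order, around every solution. If the initial data differ by at most $R$ in $H^1\times L^2$ and the final data by at most $\eps$ in $L^2\times L^2$, the largest possible $L^2$-error is $\eps^{t/T+o(1)}$ at a time $t>0$, and $(1+o(1))R\,(T/\abs{\log\eps})^{1/4}$ for the initial tumour. We also obtain the exact rates for the nutrient and for smoother data, and the exact exponential growth rate of the Lipschitz constant on spectral subspaces.
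\end{abstract}

\section{Introduction}

A tumour is often first observed after a long period of growth, and its earlier history has to be inferred from a model. Diffuse interface models are widely used to describe such growth. We work with the following variant of the model of \cite{HZO}, proposed by Agosti, Beretta, Cavaterra, Fornoni and Rocca \cite{ABCFR}:
\begin{alignat}{2}
&\partial_t\phi-\Delta\mu=P(\phi)(\sigma+\chi(1-\phi)-\mu)-c(x,t)\hh(\phi)\qquad&&\text{in }Q_T,\label{eq:phi}\\
&\mu=-\Delta\phi+F'(\phi)-\chi\sigma&&\text{in }Q_T,\label{eq:mu}\\
&\partial_t\sigma-\Delta\sigma+\chi\Delta\phi=-P(\phi)(\sigma+\chi(1-\phi)-\mu)+1-\sigma\qquad&&\text{in }Q_T,\\
&\partial_{\n}\phi=\partial_{\n}\mu=\partial_{\n}\sigma=0&&\text{on }\partial\Omega\times(0,T),\\
&\phi(0)=\phi_0,\quad\sigma(0)=\sigma_0&&\text{in }\Omega.\label{ic}
\end{alignat}
Here $\Omega\subset\R^N$, $N=2,3$, and $Q_T=\Omega\times(0,T)$. The unknowns are the tumour fraction $\phi$, its chemical potential $\mu$ and the nutrient $\sigma$, and $\chi\ge0$ measures chemotaxis. The standard non-linearities are
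\begin{equation}\label{example}
F(y)=\tfrac14y^2(1-y)^2,\qquad P(y)=\hh(y)=\min\{1,\max\{0,y\}\}.
\end{equation}
The inverse problem is to invert the map $\Rc:(\phi_0,\sigma_0)\mapsto(\phi(T),\sigma(T))$.

Weak solutions exist for data in $H^1\times L^2$, and the reconstruction in \cite{ABCFR} is carried out in this space. The uniqueness result \cite[Theorem 4.4]{ABCFR}, based on logarithmic convexity \cite{AN}, requires more: data in $H^2\times H^1$, $F\in\Cc^4$, $P,\hh\in\Cc^1$ and $\chi^2<2$. Quantitative stability, known for a second-order prostate cancer model \cite{BCFLR}, was left open. The closest later work is by Agosti, Beretta, Cavaterra, Fornoni and Yamamoto \cite{ABCFY}. For strong solutions, they remove the restriction on $\chi$ and prove H\"older stability at positive times, logarithmic stability at $t=0$ and Lipschitz stability on finite-dimensional sets. Their Carleman estimate uses convex weights such as $e^{\lambda t}$ with $\lambda$ large. The H\"older exponent naturally attached to this weight, $(e^{\lambda t}-1)/(e^{\lambda T}-1)$, is smaller than the exponent $t/T$ of the heat equation. Exact rates are classical for linear self-adjoint problems \cite{Tau}, and logarithmic instability for linear equations with time-dependent coefficients is proved in \cite{KRS}. We know of no matching upper and lower bounds for \eqref{eq:phi}--\eqref{ic}.

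Our first result is backward uniqueness for all weak solutions (Theorem \ref{thm:uniq}). The only assumption added to those of the existence theory is that $P$ and $\hh$ are locally Lipschitz, and H\"older continuity would not suffice.

Our main result gives the exact stability rates when $P,\hh\in W^{1,\infty}(\R)$, as in \eqref{example} (Theorem \ref{thm:exact}). Fix \emph{any} weak solution. Consider the solutions whose initial data lie within distance $R$ of its own in $H^1\times L^2$, and whose final values lie within distance $\eps$ of its own in $L^2\times L^2$. As $\eps\to0$, their differences $(\phi,\sigma)$ from the fixed solution satisfy
\begin{gather*}
\sup\norm{(\phi,\sigma)(t)}_{L^2\times L^2}=\eps^{t/T+o(1)}\qquad(0<t\le T),\\
\sup\norm{\phi(0)}_{L^2}\sim R\Big(\frac{T}{\abs{\log\eps}}\Big)^{1/4},\qquad
\sup\norm{\sigma(0)}_{(H^1)^*}\sim R\Big(\frac{T}{\abs{\log\eps}}\Big)^{1/2}.
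\end{gather*}
The leading terms do not depend on $\Omega$, $\chi$, $c$, the non-linearities or the fixed solution. We also show that logarithmic convexity up to a constant factor is false, and we find the order of the necessary correction for regular solutions (Theorem \ref{thm:holder} and Remark \ref{rmk:sqrt}). We do not determine this correction for general weak solutions, and we do not treat singular potentials.

The upper bounds rest on a variant of the Dirichlet quotient of \cite{AN}. Quotients in negative norms have been used before, see e.g.\ \cite{ZXW}. Ours is built from a resolvent with a large parameter, and allows rough coefficients in divergence and non-divergence form at once. By compactness and a change of unknowns, we make it monotone up to an arbitrarily small error, which yields the exponent $t/T$. The lower bounds combine the same estimate for an adjoint system with the duality and fixed point scheme used for approximate controllability in \cite{FPZ}. Dirichlet quotients and topological arguments were combined for the Navier--Stokes equations in \cite{CFKM}.

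Section \ref{sec:prelim} contains the hypotheses and the facts we need on the forward problem. Uniqueness is proved in Section \ref{sec:uniq}, the stability estimates in Section \ref{sec:stab} and their optimality in Section \ref{sec:opt}. A regularity lemma is proved in the Appendix.

\section{Preliminaries and the forward problem}\label{sec:prelim}

Let $H=L^2(\Omega)$, $V=H^1(\Omega)$ and $W=\{v\in H^2(\Omega)\mid\partial_{\n}v=0\}$. Let $\Nc=1-\Delta$, with domain $W$, extended by duality to $H$ and $V$. We use the norms $\norm v_V=\norm{\Nc^{1/2}v}_H$, $\norm v_W=\norm{\Nc v}_H$ and $\norm v_{V^*}=\norm{\Nc^{-1/2}v}_H$. We set
\[
\HH=H\times H,\qquad\XX=V\times H,\qquad\VV=W\times V,\qquad\A=\operatorname{diag}(\Nc^2,\Nc),
\]
with the Hilbert product norms, so that $\VV=D(\A^{1/2})$. The symbols $\norm\cdot$ and $(\cdot,\cdot)$ refer to $H$ or $\HH$, and $\Bc_M$ is the closed ball of radius $M$ in $\XX$. We write $\Pi_\tau=\operatorname{diag}(\Pi^1_\tau,\Pi^2_\tau)$ for the spectral projection of $\A$ on the eigenvalues $\le\tau$, and $\Pi_\tau^\perp=1-\Pi_\tau$. Since $\Nc\ge1$, we have $\Pi^1_\tau\Pi^2_\tau=\Pi^1_\tau$.

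For $\tau\ge1$ we put $\norm z_\tau^2=\norm z_\VV^2+\tau\norm z^2$, and $\norm\cdot_{\tau,*}$ is the dual norm on $\VV^*$. The Gagliardo--Nirenberg and Agmon inequalities
\begin{equation}\label{agmon}
\norm v_{L^3}^2\le C\norm v\norm v_V,\qquad\norm v_{L^\infty}^2\le C\norm v_V\norm v_W
\end{equation}
give, for $z=(z_1,z_2)\in\VV$,
\begin{equation}\label{interp}
\tau^{1/2}\norm z+\tau^{1/4}\norm{z_1}_V+\tau^{3/8}\norm{z_1}_{L^3}+\tau^{1/8}\norm{z_1}_{L^\infty}+\tau^{1/4}\norm{z_2}_{L^3}\le C\norm z_\tau.
\end{equation}
Our hypotheses are the following.
\begin{enumerate}[label=\textbf{A\arabic*.},ref=\textbf{A\arabic*}]
\item\label{A1} $\chi\ge0$, $T>0$, and $\Omega\subset\R^N$, $N=2,3$, is a smooth bounded domain.
\item\label{A2} $F=F_0+F_1$ with $F_0,F_1\in\Cc^2(\R)$ and $F_1''$ bounded. For some $s\in[2,6)$ and some positive constants, with $c_1>\chi^2$,
\[
F(y)\ge c_1y^2-c_2,\qquad\abs{F'(y)}\le c_3F(y)+c_4,\qquad c_0'\le\frac{F_0''(y)}{1+\abs y^{s-2}}\le c_0.
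\]
\item\label{A3} $P$ and $\hh$ are locally Lipschitz, $0\le P(y)\le c_5(1+y^4)$, $\hh$ is bounded and $c\in L^\infty(Q_T)$.
\item\label{A4} $P,\hh\in W^{1,\infty}(\R)$.
\end{enumerate}
The functions \eqref{example} satisfy them for every $\chi$. Constants $C$ may depend on the data in these hypotheses and on the radius $M$, but never on $\tau$. Further dependences are shown by subscripts.

A \emph{weak solution} is a variational solution of \eqref{eq:phi}--\eqref{ic}, with test functions in $V$, such that
\begin{equation}\label{class}
\begin{gathered}
\phi\in H^1(0,T;V^*)\cap L^\infty(0,T;V)\cap L^2(0,T;H^3(\Omega)),\qquad\mu\in L^2(0,T;V),\\
\sigma\in H^1(0,T;V^*)\cap\Cc^0([0,T];H)\cap L^2(0,T;V).
\end{gathered}
\end{equation}
We quote the following from \cite[Theorems 3.2 and 3.3]{ABCFR}, which build on \cite{FGR}.

\begin{theorem}\label{thm:forward}
Under \ref{A1}--\ref{A3}, each datum in $\Bc_M$ has a weak solution whose norms in \eqref{class} are at most $C$. If \ref{A4} also holds, the weak solution is unique, and the difference $(\phi,\mu,\sigma)$ of two solutions with data in $\Bc_M$ satisfies
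\begin{equation}\label{contdep}
\norm{(\phi,\sigma)}_{\Cc^0([0,T];\HH)\cap L^2(0,T;\VV)}+\norm\mu_{L^2(0,T;H)}\le C\norm{(\phi,\sigma)(0)}.
\end{equation}
\end{theorem}

For a weak solution, set $y(t)=1+\norm{\phi(t)}_{L^\infty}$ and $g=\sigma+\chi(1-\phi)-\mu$. By \ref{A2} and the embedding $V\hookrightarrow L^6(\Omega)$,
\begin{equation}\label{Fbounds}
\norm{F''(\phi)}\le Cy,\qquad\norm{F'(\phi)}\le Cy^2,\qquad\norm{F'(\phi)}_V\le Cy^4.
\end{equation}
Since $\norm\phi_W^2\le\norm\phi_V\norm{\Nc\phi}_V$, we deduce from \eqref{agmon} and \eqref{eq:mu} that
\begin{equation}\label{bounds}
\norm\phi_{L^4(0,T;W)}+\norm y_{L^8(0,T)}+\norm g_{L^4(0,T;H)\cap L^2(0,T;V)}\le C.
\end{equation}
In these two estimates, $C$ depends on the solution only through its norms in \eqref{class}. The next lemma is proved in the Appendix.

\begin{lemma}\label{lem:bounded}
Under \ref{A1}--\ref{A3}, every weak solution satisfies $\phi\in L^\infty(\Omega\times(t_0,T))$ for all $t_0\in(0,T)$.
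\end{lemma}

\section{Uniqueness for weak solutions}\label{sec:uniq}

\subsection{An abstract estimate}

Let $\tau\ge1$ and $0<\delta\le1/200$. We call the linear equation
\begin{equation}\label{abstract}
w'+\A w+B(t)w=E(t)w,\qquad E=E_1+E_2,
\end{equation}
\emph{$(\tau,\delta)$-admissible} on $I=[t_0,t_1]$ if $B\in\Cc^1(I;\mathcal L(\VV,\VV^*))$ is symmetric, $E_1$ and $E_2$ are strongly measurable, and there is $\alpha\ge0$ with $\int_I\alpha^2\,\de t\le\delta$ such that, for all $z\in\VV$,
\begin{equation}\label{adm}
\begin{aligned}
\norm{Bz}_{\tau,*}&\le\delta\norm z_\tau,\qquad&\norm{B'z}_{\tau,*}&\le\alpha^2\norm z_\tau,\\
\norm{E_1z}_{\tau,*}&\le\alpha\norm z,&\norm{E_2z}&\le\alpha\norm z_\tau.
\end{aligned}
\end{equation}
Solutions are taken in $\Cc^0(I;\HH)\cap L^2(I;\VV)$. Then $w'\in L^2(I;\VV^*)+L^1(I;\HH)$, so the usual chain rule applies. Testing by $w$ gives
\begin{equation}\label{energy}
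\frac{\de}{\de t}\norm w^2+\norm w_\tau^2\le(2\tau+8\alpha^2)\norm w^2.
\end{equation}
Hence, by a Galerkin scheme, the Cauchy problem is well posed in $\HH$. The time-reversed adjoint equation is also $(\tau,\delta)$-admissible, because taking adjoints exchanges the conditions on $E_1$ and $E_2$.

\begin{lemma}\label{lem:dich}
There is an absolute constant $C_0$ such that every solution of a $(\tau,\delta)$-admissible equation satisfies, for all $t\in I$,
\[
\norm{w(t)}\le C_0\max\big\{e^{-(1-C_0\delta)\tau(t-t_0)}\norm{w(t_0)},\ e^{(1+C_0\delta)\tau(t_1-t)}\norm{w(t_1)}\big\}.
\]
\end{lemma}

\begin{proof}
Let $L=\A+B+\tau$, $\abs z^2=\dual{Lz,z}$ and $G=\tau L^{-1}$. Then $\norm z_\tau^2\le2\abs z^2$, so $G$ is symmetric on $\HH$ with $0<G\le2$. Where $w\ne0$, set
\[
v=w/\norm w,\qquad m=(Gv,v)\in(0,2],\qquad z=Gv-mv,\qquad d=m\abs v^2-\tau.
\]
These definitions give
\[
(v,z)=0,\qquad\dual{Lv,z}=-d,\qquad\abs z^2=\tau(v,z)-m\dual{Lv,z}=md.
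\]
In particular $d\ge0$. We have both $\norm z^2\le\norm{Gv}^2\le2m$ and $\norm z^2\le2md/\tau$, whence
\[
\abs v^2\norm z^2=\frac dm\norm z^2+\frac\tau m\norm z^2\le4d.
\]
By \eqref{adm}, it follows that
\[
\abs{\dual{Ev,z}}\le\sqrt2\,\alpha\big(\abs z+\abs v\norm z\big)\le5\alpha\sqrt d.
\]
Moreover $G'=-\tau^{-1}GB'G$ and $\abs{Gv}^2=\tau m$, so $\abs{(G'v,v)}\le4\alpha^2$. Differentiating $m$ and using \eqref{abstract}, we obtain
\begin{equation}\label{mono}
m'=2d+2\dual{Ev,z}+(G'v,v)\ge d-29\alpha^2.
\end{equation}
Next, $\rho=-\log\norm w$ satisfies $\rho'=\abs v^2-\tau-\dual{Ev,v}$, and $\abs{\dual{Ev,v}}\le2\sqrt2\,\alpha\abs v\le\delta\abs v^2+2\alpha^2/\delta$. Therefore
\begin{equation}\label{rate}
(1-\delta)\frac\tau m-\tau-\frac{2\alpha^2}\delta\le\rho'\le(1+\delta)\frac{d+\tau}m-\tau+\frac{2\alpha^2}\delta.
\end{equation}

Now fix $t$ with $w(t)\neq0$. By forward uniqueness, $w\ne0$ on $[t_0,t]$. If $m(t)\le1/2$, then $m\le1/2+29\delta$ on $[t_0,t]$ by \eqref{mono}. The left inequality in \eqref{rate} then gives
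\[
\rho(t)-\rho(t_0)\ge(1-C_0\delta)\tau(t-t_0)-2.
\]
If $m(t)>1/2$, let $t'\ge t$ be such that $w\neq0$ on $[t,t']$. By \eqref{mono}, $m\ge1/2-29\delta\ge1/3$ there, and $\int_t^{t'}d\le3$. The right inequality in \eqref{rate} gives
\[
\rho(t')-\rho(t)\le(1+C_0\delta)\tau(t'-t)+12.
\]
Thus $w$ cannot reach $0$ in $[t,t_1]$, and we may take $t'=t_1$.
\end{proof}

\subsection{Backward uniqueness}

From now on, $(\phi_i,\mu_i,\sigma_i)$, $i=1,2$, are two weak solutions, $(\phi,\mu,\sigma)$ is the first minus the second, $\psi=(\phi,\sigma)$ and $\psi_0=(\phi_0,\sigma_0)=\psi(0)$. With $g_1$ as in Section \ref{sec:prelim}, set
\begin{gather*}
a=\int_0^1F''(\phi_2+\theta\phi)\,\de\theta-1,\qquad p=P(\phi_2),\\
\boldsymbol k=(P(\phi_1)-P(\phi_2))\,g_1\,(1,-1)-c\,(\hh(\phi_1)-\hh(\phi_2))\,(1,0).
\end{gather*}
Since $P$ and $\hh$ need not be differentiable, we represent $\boldsymbol k$ by the rank-one operator $K=(K_1,K_2)$ given by
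\[
K(t)\zeta=\norm{\psi(t)}^{-2}(\zeta,\psi(t))\,\boldsymbol k(t),\qquad\zeta\in\HH,
\]
with $K(t)=0$ if $\psi(t)=0$. Then $\psi$ solves
\begin{equation}\label{linear}
\begin{aligned}
\partial_t\phi+\Nc\mu&=\mu+S+K_1\psi,&\mu&=\Nc\phi+a\phi-\chi\sigma,\\
\partial_t\sigma+\Nc\sigma&=\chi(\Nc-1)\phi-S+K_2\psi,\qquad&S&=p\,(\sigma-\chi\phi-\mu).
\end{aligned}
\end{equation}
We regard \eqref{linear} as a linear system with given coefficients $a$, $p$, $K$.

Suppose that $P$ and $\hh$ are bounded and Lipschitz on an interval containing the values of $\phi_1$ and $\phi_2$. By H\"older's inequality,
\begin{equation}\label{Kbound}
\norm{K\zeta}_{L^{3/2}}\le Ck\norm\zeta,\qquad k:=1+\norm a_{L^\infty}+\norm{g_1}_V\in L^2(0,T),
\end{equation}
where the integrability of $k$ comes from \eqref{bounds} and \ref{A2}. Hence \eqref{linear} has the form
\begin{equation}\label{crude}
\begin{gathered}
\psi'+\A\psi=E_1\psi+E_2\psi,\qquad\norm{E_1\psi}_{\VV^*}\le Ck\norm\psi,\\
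E_2\psi=\big((1-p)\Nc\phi,\,(\chi+p)\Nc\phi\big).
\end{gathered}
\end{equation}
Here $E_1\psi$ collects $(\Nc(\chi\sigma-a\phi),0)$, $K\psi$ and the terms of order zero.

\begin{theorem}\label{thm:uniq}
Assume \ref{A1}--\ref{A3}. If two weak solutions satisfy $(\phi_1,\sigma_1)(T)=(\phi_2,\sigma_2)(T)$, then they coincide on $[0,T]$.
\end{theorem}

\begin{proof}
Fix $t_0\in(0,T)$. By Lemma \ref{lem:bounded}, \eqref{crude} holds on $[t_0,T]$. It satisfies \eqref{adm} for every $\tau\ge1$, with $B=0$ and with $\alpha$ a fixed multiple of $k$. Split $[t_0,T]$ into finitely many intervals on which $\int\alpha^2\le\delta:=\min\{1/200,1/(2C_0)\}$. If $\psi$ vanishes at the right endpoint of one of them, then letting $\tau\to\infty$ in Lemma \ref{lem:dich} shows that it vanishes on that interval. So $\psi=0$ on $[t_0,T]$. Since $t_0$ is arbitrary and $\psi\in\Cc^0([0,T];\HH)$, the claim follows.
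\end{proof}

\begin{remark}
H\"older continuity cannot replace local Lipschitz continuity. Take $P=0$, $c=1$ and $\hh(y)=\min\{1,y_+^\theta\}$ with $0<\theta<1$. Spatially constant solutions with $\sigma=1$ and small $\phi_0\ge0$ satisfy $\phi'=-\phi^\theta$, and all of them have $\phi(T)=0$.
\end{remark}

\begin{remark}
The measurement of $\sigma(T)$ cannot be dropped in general, even if $\sigma_0$ is known. Take \eqref{example}, $\chi=1$ and $c=5/4$. Spatially constant solutions satisfy
\[
\phi'=P(\phi)\big(g-\tfrac54\big),\qquad\sigma'=1-\sigma-P(\phi)g,\qquad g=2\sigma+1-\phi-F'(\phi).
\]
The equilibrium $(\frac12,\frac38)$ has Jacobian $\left(\begin{smallmatrix}-3/8&1\\-7/8&-2\end{smallmatrix}\right)$, with eigenvalues $(-19\pm i\sqrt{55})/16$. At $T=16\pi/\sqrt{55}$ the linearised flow is a negative multiple of the identity. With $\sigma_0=\frac38$, we thus have $\phi(T)>\frac12$ for $\phi_0$ slightly below $\frac12$, while $\phi(T)=0$ for $\phi_0=0$. So some $\phi_0\in(0,\frac12)$ gives the same $\phi(T)$ as $\phi_0=\frac12$.
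\end{remark}

\section{Stability for the inverse problem}\label{sec:stab}

In this section we assume \ref{A1}--\ref{A4}, and the two solutions have distinct data in $\Bc_M$. All constants and thresholds $\tau_0$ are uniform over such pairs.

\subsection{A change of unknowns}

In \eqref{crude} the norm of $\alpha$ in $L^2(0,T)$ is finite, but it is not small. To make it small we set, for $\kappa>0$,
\[
Q=\chi(\Nc+\kappa)^{-1},\qquad u=\phi-Q\sigma,\qquad w=J\psi:=(\tau^{1/4}u,\sigma).
\]
On $H$, the operators $\Nc Q$, $\kappa Q$ and $\kappa^{1/2}\Nc^{1/2}Q$ have norm at most $\chi$. The map $J$ is an automorphism of $\VV$, $\HH$ and $\VV^*$, and
\begin{equation}\label{Jbound}
\norm\psi\le C\norm{J\psi},\qquad\norm{J\psi}\le C\tau^{1/4}\norm\psi,
\end{equation}
with $C$ depending only on $\chi$.

\begin{lemma}\label{lem:reduce}
For each $\delta\in(0,1/200]$ there are $\gamma\in(0,1)$ and $\tau_0$ such that, for $\tau\ge\tau_0$ and $\kappa=\gamma\tau^{1/4}$, the map $J$ transforms \eqref{linear} into a $(\tau,\delta)$-admissible equation on $[0,T]$.
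\end{lemma}

\begin{proof}
We first approximate the coefficients. By the Aubin--Lions lemma \cite[Corollary 4]{Simon}, the phase fields with data in $\Bc_M$ form a relatively compact subset of $L^2(0,T;\Cc^0(\overline\Omega))$. By \eqref{bounds}, the same holds in $L^q(0,T;\Cc^0(\overline\Omega))$ with $q=\max\{2,2(s-2)\}<8$. By \ref{A2} and dominated convergence, $a$ and $p$ depend continuously in $L^2(0,T;\Cc^0(\overline\Omega))$ on $\phi_1,\phi_2\in L^q(0,T;\Cc^0(\overline\Omega))$. So they range over a relatively compact set, which has finite nets of smooth functions. Hence, given $\gamma\in(0,1)$, there are $a_0$ and $p_0$ such that
\begin{equation}\label{net}
\norm{a-a_0}_{L^2(0,T;L^\infty)}+\norm{p-p_0}_{L^2(0,T;L^\infty)}\le\gamma^2,\qquad\norm{(a_0,p_0)}_{\Cc^1(\overline{Q_T})}\le C_\gamma.
\end{equation}

Since $\Nc Q=\chi-\kappa Q$, we have $\mu=\Nc u+a\phi-\kappa Q\sigma$. Using $\partial_tu=\partial_t\phi-Q\partial_t\sigma$, we rewrite \eqref{linear} as
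\begin{align*}
\partial_tu+\Nc^2u+\Nc(au)+(p-1)\Nc u&=-\Nc(aQ\sigma)+(\kappa+1)\Nc Q\sigma\\
&\quad-Q((\chi+p)\Nc u)+r_1-Qr_2,\\
\partial_t\sigma+\Nc\sigma&=(\chi+p)\Nc u+r_2,
\end{align*}
where
\begin{align*}
r_1&=(1-p)(a\phi-\kappa Q\sigma)+p(\sigma-\chi\phi)+K_1\psi,\\
r_2&=\chi(\Nc Q\sigma-\phi)+p(a\phi-\kappa Q\sigma-\sigma+\chi\phi)+K_2\psi.
\end{align*}
By \eqref{Kbound} and \eqref{Jbound}, $\norm{r_i}_{L^{3/2}}\le Ck\norm w$. We multiply the first equation by $\tau^{1/4}$ to obtain the system for $w$.

Let $b=(a_0+p_0-1)/2$ and $\tilde b=(a_0-p_0+1)/2$. Define the symmetric operator $B$ by
\[
\dual{Bw,z}=(bw_1,\Nc z_1)+(b\,\Nc w_1,z_1).
\]
By \eqref{interp}, $\norm{Bw}_{\tau,*}+\norm{B'w}_{\tau,*}\le C_\gamma\tau^{-1/2}\norm w_\tau$. Integration by parts gives
\[
\dual{\Nc(a_0w_1)+(p_0-1)\Nc w_1,z_1}=\dual{Bw,z}+\int_\Omega\nabla\tilde b\cdot(w_1\nabla z_1-z_1\nabla w_1)\,\de x.
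\]
We put the two parts of the last integral in $E_1$ and $E_2$, respectively. These terms and $B'$ contribute $C_\gamma\tau^{-1/4}$ to $\alpha$. The remaining terms are listed below, up to sign, with the bounds that follow from \eqref{interp}. The last two belong to the second equation.
\[
\begin{array}{llcl}
\toprule
&\text{term}&\text{placed in}&\text{contribution to }\alpha\\
\midrule
1&\Nc\big((a-a_0)(w_1+\tau^{1/4}Qw_2)\big)&E_1&(1+\chi\tau^{1/4}/\kappa)\norm{a-a_0}_{L^\infty}\\
2&(p-p_0)\Nc w_1&E_2&\norm{p-p_0}_{L^\infty}\\
3&\tau^{1/4}\Nc(a_0Qw_2)&E_1&C_\gamma\kappa^{-1/2}\\
4&\tau^{1/4}(\kappa+1)\Nc Qw_2&E_1&\chi(\kappa+1)\tau^{-1/4}\\
5&Q((\chi+p)\Nc w_1)&E_2&C\kappa^{-1}\\
6&\tau^{1/4}(r_1-Qr_2)&E_1&Ck\tau^{-1/8}\\
7&\tau^{-1/4}(\chi+p)\Nc w_1&E_2&C\tau^{-1/4}\\
8&r_2&E_1&Ck\tau^{-1/4}\\
\bottomrule
\end{array}
\]
In row 3 we used $\abs{(a_0Qw_2,\Nc z_1)}\le\norm{a_0Qw_2}_V\norm{z_1}_V$. In rows 6 and 8 we paired $L^{3/2}$ with $L^3$, noting that $\norm{Qr_2}\le\chi\norm{r_2}_{V^*}\le C\norm{r_2}_{L^{3/2}}$. With $\kappa=\gamma\tau^{1/4}$, \eqref{net} now yields
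\[
\norm\alpha_{L^2(0,T)}\le C\gamma+C_\gamma\tau^{-1/8}.
\]
It remains to choose $\gamma$ small and then $\tau_0$ large.
\end{proof}

\subsection{Stability at positive times}

Set $\ell=\max\{0,\log(\norm{\psi_0}/\norm{\psi(T)})\}$, which is finite by Theorem \ref{thm:uniq}. The following hypothesis is used only in the second part of the next theorem.
\begin{enumerate}[label=\textbf{B\arabic*.},ref=\textbf{B\arabic*}]
\item\label{B1} $F\in\Cc^4(\R)$, $P\in\Cc^1(\R)$, and $\norm{\phi_i}_{\Cc^1(\overline{Q_T})\cap L^\infty(0,T;W)}+\norm{g_i}_{L^2(0,T;L^\infty)}\le M$ for $i=1,2$.
\end{enumerate}

\begin{theorem}\label{thm:holder}
Assume \ref{A1}--\ref{A4}. For every $\eta>0$ and all $t\in[0,T]$,
\begin{equation}\label{holder}
\norm{\psi(t)}\le C_\eta e^{\eta\ell}\,\norm{\psi_0}^{1-t/T}\norm{\psi(T)}^{t/T}.
\end{equation}
If \ref{B1} also holds, then $C_\eta e^{\eta\ell}$ can be replaced by $Ce^{C\sqrt\ell}$.
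\end{theorem}

\begin{proof}
If $\ell=0$, both claims follow from \eqref{contdep}. Otherwise take $\tau=\tau_0+\ell/T$. Lemmas \ref{lem:dich} and \ref{lem:reduce}, with \eqref{Jbound}, give
\begin{equation}\label{three}
\begin{split}
\norm{\psi(t)}&\le C\tau^{1/4}e^{C_0\delta\tau T}\max\big\{e^{-\tau t}\norm{\psi_0},\,e^{\tau(T-t)}\norm{\psi(T)}\big\}\\
&\le C\tau^{1/4}e^{C_0\delta\tau T+\tau_0T}\,\norm{\psi_0}^{1-t/T}\norm{\psi(T)}^{t/T}.
\end{split}
\end{equation}
Choosing $\delta$ with $C_0\delta\le\eta/2$ proves \eqref{holder}.

Under \ref{B1}, we repeat the proof of Lemma \ref{lem:reduce} with $a_0=a$, $p_0=p$ and $\kappa=1$. Rows 1 and 2 disappear. Now $a$ is bounded in the algebra $W$, and multiplication by $p$ is bounded on $V^*$. For rows 3, 5, 6 and 8 we can therefore use
\begin{gather*}
\norm{\Nc(aQw_2)}\le C\norm{w_2},\qquad\norm{Q((\chi+p)\Nc w_1)}\le C\norm{w_1}_V,\\
\norm{r_i}\le C(1+\norm{g_1}_{L^\infty})\norm w.
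\end{gather*}
By \eqref{interp}, we may take $\alpha=C(1+\norm{g_1}_{L^\infty})\tau^{-1/4}$. So the equation is $(\tau,C\tau^{-1/2})$-admissible for all $\tau$ above a fixed $\tau_0$. Then \eqref{three} with $\delta=C\tau^{-1/2}$ gives the second claim.
\end{proof}

\begin{remark}\label{rmk:sqrt}
The order $\sqrt\ell$ is optimal; in particular, \eqref{holder} fails for $\eta=0$. Take $F$ as in \eqref{example}, $\chi=0$, $P=0$, $c=\hh=1$, $\sigma_1=\sigma_2=1$ and $\phi_2=\frac12-t$, so that $F''(\phi_2)=3t^2-\frac14$. Let $\phi_1(0)=\frac12+\beta v$, where $v\in W$ is a normalised eigenfunction with $-\Delta v=\nu v$. For fixed $\nu$, the implicit function theorem in parabolic H\"older spaces shows that $\phi_1$ is a classical solution and a $\Cc^1$ function of $\beta$ near $0$. So \ref{B1} holds for small $\beta$, with $M$ independent of $\nu$, and
\[
\phi(t)/\beta\to\exp\big(-\nu^2t-\nu t^3+\nu t/4\big)\,v\qquad\text{as }\beta\to0.
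\]
In this limit $\ell=\nu^2T+O(\nu)$, while $\norm{\psi(t)}/(\norm{\psi_0}^{1-t/T}\norm{\psi(T)}^{t/T})=e^{\nu t(T^2-t^2)}$. Now let $\nu\to\infty$.
\end{remark}

\subsection{Stability for the initial data}

We first localise Lemma \ref{lem:dich} in frequency.

\begin{lemma}\label{lem:local}
For each $\eta\in(0,1/2)$ there are $\delta$ and $\tau_0$ such that, for $\tau\ge\tau_0$, every solution of a $(\tau,\delta)$-admissible equation on $[0,T]$ satisfies
\begin{align}
\norm{w(t)}&\le C_0e^{-(1-\eta/2)\tau t}X,\qquad X:=\norm{w(0)}+e^{(1+\eta)\tau T}\norm{w(T)},\label{decay}\\
\norm{\Pi_{(1-\eta)\tau}w(0)}&\le\eta\norm{\Pi^\perp_{(1-\eta)\tau}w(0)}+e^{(1+\eta)\tau T}\norm{w(T)},\label{low}\\
\norm{\Pi^\perp_{(1+\eta)\tau}w(T)}&\le\eta\norm{\Pi_{(1+\eta)\tau}w(T)}+e^{-(1-\eta)\tau T}\norm{w(0)}.\label{high}
\end{align}
\end{lemma}

\begin{proof}
Let $C_0\delta\le\eta/2$. Lemma \ref{lem:dich} gives \eqref{decay}, and also
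\[
\norm{w(T-t)}\le C_0e^{(1+\eta/2)\tau t}Y,\qquad Y:=\norm{w(T)}+e^{-(1-\eta)\tau T}\norm{w(0)}.
\]
Let $I=[t_0,t_1]\subset[0,T]$ have length at most $n/\tau$. By \eqref{energy},
\begin{equation}\label{short}
\sup_I\norm w^2+\int_I\norm w_\tau^2\,\de t\le C_n\norm{w(t_0)}^2.
\end{equation}
For $\norm\zeta=1$, the same quantity for $z(t)=e^{-(t_1-t)\A}\zeta$ is at most $C_n$. Since $(w,z)'=\dual{(E-B)w,z}$, we infer from \eqref{adm} that
\[
\norm{w(t_1)-e^{-(t_1-t_0)\A}w(t_0)}\le C_n\sqrt\delta\,\norm{w(t_0)}.
\]
For $\tau\ge n/T$, we apply this on $[0,n/\tau]$ and on $[T-n/\tau,T]$, and get
\begin{align*}
\norm{\Pi_{(1-\eta)\tau}w(0)}&\le e^{(1-\eta)n}\big(C_0e^{-(1-\eta/2)n}+C_n\sqrt\delta\big)X,\\
\norm{\Pi^\perp_{(1+\eta)\tau}w(T)}&\le\big(e^{-(1+\eta)n}+C_n\sqrt\delta\big)C_0e^{(1+\eta/2)n}Y.
\end{align*}
Choose $n$ large and then $\delta$ small, so that the right-hand sides are at most $\eta X/2$ and $\eta Y/2$. Splitting $w(0)$ and $w(T)$ into their two spectral parts and absorbing one of them gives \eqref{low} and \eqref{high}.
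\end{proof}

The next estimate shows that the measurement determines the low modes of the initial data, up to a small fraction of the high modes.

\begin{theorem}\label{thm:initial}
Assume \ref{A1}--\ref{A4}. For every $\eta>0$ there is $\tau_0$ such that, for all $\tau\ge\tau_0$,
\begin{equation}\label{master}
\begin{split}
\norm{\Pi^1_\tau\phi_0}+\tau^{1/4}\norm{\Pi^2_\tau\sigma_0}
&\le\eta\big(\norm{\phi_0-\Pi^1_\tau\phi_0}+\tau^{-1/4}\norm{\sigma_0-\Pi^2_\tau\sigma_0}\big)\\
&\quad+e^{(1+\eta)\tau T}\norm{\psi(T)}.
\end{split}
\end{equation}
\end{theorem}

\begin{proof}
Let $\eta<1/2$. Take $\delta$ from Lemma \ref{lem:local} and $w=J\psi$ from Lemma \ref{lem:reduce}, and put $\lambda=(1-\eta)\tau$. Let $\Phi_-$, $U_-$, $\Sigma_-$ be the norms of $\Pi^1_\lambda\phi_0$, $\Pi^1_\lambda u(0)$, $\Pi^2_\lambda\sigma_0$, and let $\Phi_+$, $U_+$, $\Sigma_+$ be the norms of the complementary parts. Set
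\[
Z=\tau^{1/4}U_++\Sigma_+,\qquad\mathcal E=\tau^{1/4}e^{(1+\eta)\tau T}\norm{\psi(T)}.
\]
By \eqref{low} and \eqref{Jbound},
\begin{equation}\label{Ulow}
\tau^{1/4}U_-\le\eta Z+C\mathcal E,\qquad X\le2Z+C\mathcal E.
\end{equation}
Also $U_+\le\Phi_++\chi\lambda^{-1/2}\norm{\sigma_0}$ and $\norm{\sigma_0}\le X$. For large $\tau$, this gives
\begin{equation}\label{XZ}
X+Z\le C(\tau^{1/4}\Phi_++\Sigma_++\mathcal E).
\end{equation}

We need a better bound for $\Sigma_-$ than \eqref{low} provides. By \eqref{linear}, $f=\partial_t\sigma+\Nc\sigma$ satisfies pointwise
\[
\abs f\le C\big(\abs{\Nc\phi}+\abs\sigma+(1+\abs a+\abs{g_1})\abs\phi\big).
\]
Since $\phi=\tau^{-1/4}w_1+Qw_2$, \eqref{interp} gives
\[
\norm{\Nc\phi}+\norm\sigma\le C\tau^{-1/4}\norm w_\tau,\qquad\norm\phi_{L^\infty}\le C\tau^{-3/8}\norm w_\tau.
\]
As in \eqref{Fbounds} and \eqref{bounds}, $a$ and $g_1$ are bounded in $L^4(0,T;H)$. On $I_j=[j/\tau,(j+1)/\tau]\cap[0,T]$, H\"older's inequality, \eqref{short} and \eqref{decay} therefore yield
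\[
\int_{I_j}\norm f\,\de t\le C\big(\tau^{-1/4-1/2}+\tau^{-3/8-1/4}\big)\norm{w(j/\tau)}\le C\tau^{-5/8}e^{-(1-\eta/2)j}X.
\]
We insert this in the identity
\[
\Pi^2_\lambda\sigma_0=e^{T\Nc}\Pi^2_\lambda\sigma(T)-\int_0^Te^{t\Nc}\Pi^2_\lambda f\,\de t.
\]
On $I_j$ the norm of $e^{t\Nc}\Pi^2_\lambda$ is at most $e^{(1-\eta)(j+1)}$, so summing over $j$ gives
\begin{equation}\label{Slow}
\Sigma_-\le C_\eta\tau^{-5/8}X+\mathcal E.
\end{equation}
Finally $\Phi_-\le U_-+\chi\Sigma_-$, because $\Pi^1_\lambda=\Pi^1_\lambda\Pi^2_\lambda$. From \eqref{Ulow}--\eqref{Slow} we conclude that
\[
\Phi_-+\tau^{1/4}\Sigma_-\le(C\eta+C_\eta\tau^{-1/8})(\Phi_++\tau^{-1/4}\Sigma_+)+C_\eta\tau^{1/2}e^{(1+\eta)\tau T}\norm{\psi(T)}.
\]
Here $\tau=\lambda/(1-\eta)$, and $C$ does not depend on $\eta$. As $\eta$ is arbitrary, this proves \eqref{master} with the cut-off $\lambda$.
\end{proof}

In particular, if $r>0$, $\psi_0\in D(\A^r)$ and $\tau\ge\tau_0$, then
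\begin{equation}\label{plain}
\norm{\psi_0}\le(1+2\eta)\tau^{-r}\norm{\A^r\psi_0}+e^{(1+\eta)\tau T}\norm{\psi(T)}.
\end{equation}

\begin{corollary}\label{cor:lip}
Assume \ref{A1}--\ref{A4} and let $r,\eta>0$. If $\norm{\A^r\psi_0}\le\Lambda^r\norm{\psi_0}$ for some $\Lambda\ge1$, then
\[
\norm{\psi_0}\le C_{r,\eta}\,e^{(1+\eta)T\Lambda}\norm{\psi(T)}.
\]
\end{corollary}

\begin{proof}
Choose $\eta'>0$ with $1+2\eta'<(1+\eta/2)^r$ and $(1+\eta')(1+\eta/2)\le1+\eta$. Apply \eqref{plain} with $\eta'$ and $\tau=\tau_0+(1+\eta/2)\Lambda$, and absorb the first term.
\end{proof}

\begin{remark}
Suppose that both components of $\psi_0$ satisfy the inverse inequality $\norm v_V\le Ch^{-1}\norm v$. This is the case for continuous piecewise linear elements on quasi-uniform meshes of size $h$, as introduced in \cite[Section 6]{ABCFR}. Corollary \ref{cor:lip} with $r=1/4$ then gives the Lipschitz constant $Ce^{CTh^{-4}}$, although these spaces are not contained in $H^2(\Omega)$.
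\end{remark}

\section{Optimality of the stability estimates}\label{sec:opt}

\subsection{Almost invisible perturbations}

A high-frequency perturbation generally excites low modes, which decay slowly. We show that a small correction of the initial datum cancels this effect.

\begin{theorem}\label{thm:invisible}
Assume \ref{A1}--\ref{A4}. For all $M,\eta>0$ there is $\tau_0$ with the following property. If $\tau\ge\tau_0$, $\bar\psi_0,\xi\in\Bc_M$ and $\Pi_\tau\xi=0$, then there is $z\in\Ran\Pi_\tau$ such that
\[
\norm z_\XX\le\eta\norm\xi_\XX,\qquad\norm{\Rc(\bar\psi_0+\xi+z)-\Rc(\bar\psi_0)}\le e^{-(1-\eta)\tau T}\norm\xi_\XX.
\]
\end{theorem}

\begin{proof}
Since $\eta$ is arbitrary, we may take it small, work with the cut-off $\lambda=(1+\eta)\tau$, and prove both inequalities up to a factor depending only on $\chi$. Write $\Pi=\Pi_\lambda$, and assume that $\Pi\xi=0$ and $\varrho:=\norm\xi_\XX>0$.

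We begin by parametrising the corrections. For $\zeta$ in the finite-dimensional ball $D=\{\zeta\in\Ran\Pi\mid\norm\zeta\le\varrho\}$, set
\[
z_\zeta=(\tau^{-1/4}\zeta_1+\Pi^1_\lambda Q\zeta_2,\ \zeta_2)\in\Ran\Pi.
\]
Then $J(\xi+z_\zeta)=e_\zeta+\zeta$, where $e_\zeta=J\xi-(\tau^{1/4}(1-\Pi^1_\lambda)Q\zeta_2,0)$. By the spectral theorem and $\Pi^1_\lambda=\Pi^1_\lambda\Pi^2_\lambda$, for any value of $\kappa$ we have
\[
\norm{z_\zeta}_\XX\le C_\chi\norm\zeta,\qquad\Pi e_\zeta=0,\qquad\norm{e_\zeta}\le C_\chi\varrho,
\]
with $C_\chi$ depending only on $\chi$. Take $\delta$ from Lemma \ref{lem:local}, and $\kappa$ from Lemma \ref{lem:reduce} for the radius $(2+C_\chi)M$. Consider \eqref{linear} for the pair of data $\bar\psi_0+\xi+z_\zeta$ and $\bar\psi_0$. Let $\Sc_\zeta:w(0)\mapsto w(T)$ be the solution operator of this linear system in the unknown $w$. By construction,
\begin{equation}\label{secant}
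J\big(\Rc(\bar\psi_0+\xi+z_\zeta)-\Rc(\bar\psi_0)\big)=\Sc_\zeta(e_\zeta+\zeta).
\end{equation}

Next we use duality. Put $\omega=e^{-(1-\eta)\tau T}$. Applying \eqref{high} to the time-reversed adjoint equation gives
\begin{equation}\label{obs}
\norm{\Pi^\perp\Sc_\zeta^*v}\le\eta\norm{\Pi\Sc_\zeta^*v}+\omega\norm v\qquad\text{for all }v\in\HH.
\end{equation}
Let $\vartheta=\Psi(\zeta)$ be the unique minimiser on $\Ran\Pi$ of
\[
\mathcal J(\vartheta)=\eta^{-2}\norm\vartheta^2+\omega^{-2}\norm{\Sc_\zeta(e_\zeta+\vartheta)}^2.
\]
With $v=\omega^{-2}\Sc_\zeta(e_\zeta+\vartheta)$, the optimality condition reads $\Pi\Sc_\zeta^*v=-\eta^{-2}\vartheta$. Hence, by \eqref{obs},
\[
\mathcal J(\vartheta)=(e_\zeta,\Sc_\zeta^*v)\le\norm{e_\zeta}\big(\eta^{-1}\norm\vartheta+\omega\norm v\big)\le\norm{e_\zeta}\sqrt{2\mathcal J(\vartheta)}.
\]
It follows that
\begin{equation}\label{minim}
\norm{\Psi(\zeta)}\le\sqrt2\,C_\chi\eta\varrho,\qquad\norm{\Sc_\zeta(e_\zeta+\Psi(\zeta))}\le\sqrt2\,C_\chi\omega\varrho.
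\end{equation}
For small $\eta$, $\Psi$ therefore maps $D$ into itself.

We check that $\Psi$ is continuous. The coefficient $p$ does not depend on $\zeta$. By \eqref{contdep} and \eqref{bounds}, $\phi_1$ depends continuously on $\zeta$ in $L^q(0,T;\Cc^0(\overline\Omega))$ for $q<8$, and so does $a$ in $L^2(0,T;\Cc^0(\overline\Omega))$. The functions $P(\phi_1)$ and $\hh(\phi_1)$ are uniformly bounded and continuous in $\zeta$ with values in $L^\infty(0,T;H)$. The function $g_1$ is bounded in $L^2(0,T;L^6)$ and continuous in $\zeta$ with values in $L^2(0,T;H)$. So $\boldsymbol k$ is continuous in $\zeta$ with values in $L^2(0,T;L^{3/2})$. Since $\xi+z_\zeta\ne0$, Theorem \ref{thm:uniq} applied on $[0,t]$ shows that $\psi(t)\ne0$ for all $t$. Thus $\psi/\norm\psi^2$ is continuous in $\zeta$ with values in $\Cc^0([0,T];\HH)$.

Consequently, in \eqref{crude} the operator $E_2$ is fixed, while $E_1$ depends continuously on $\zeta$ in $L^2(0,T;\mathcal L(\HH,\VV^*))$. The energy estimate for the difference of two solutions shows that $\zeta\mapsto\Sc_\zeta$ is continuous in operator norm. Hence $\Psi$ is continuous, and it has a fixed point $\zeta$ by Brouwer's theorem. By \eqref{secant}, \eqref{minim} and \eqref{Jbound}, $z=z_\zeta$ has the required properties.
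\end{proof}

\subsection{Exact rates}

Fix $\bar\psi_0\in\XX$ and $R>0$. For $\psi_0=(\phi_0,\sigma_0)\in\XX$, let $\psi$ be the difference of the solutions with data $\bar\psi_0+\psi_0$ and $\bar\psi_0$. Set
\[
\mathcal D_\eps=\{\psi_0\in\Bc_R\mid\norm{\psi(T)}\le\eps\},\qquad\tau_\eps=\abs{\log\eps}/T.
\]

\begin{theorem}\label{thm:exact}
Assume \ref{A1}--\ref{A4}. For every $\bar\psi_0\in\XX$ and $R>0$, the following hold.
\begin{enumerate}[(i)]
\item For each $t\in(0,T]$, we have $\sup_{\mathcal D_\eps}\norm{\psi(t)}=\eps^{t/T+o(1)}$ as $\eps\to0$.
\item As $\eps\to0$,
\[
\sup_{\mathcal D_\eps}\norm{\phi_0}=(1+o(1))R\,\tau_\eps^{-1/4},\qquad\sup_{\mathcal D_\eps}\norm{\sigma_0}_{V^*}=(1+o(1))R\,\tau_\eps^{-1/2}.
\]
\item For each $r\ge1/4$, as $\eps\to0$,
\[
\sup\big\{\norm{\psi_0}\ \big|\ \norm{\A^r\psi_0}\le R,\ \norm{\psi(T)}\le\eps\big\}=(1+o(1))R\,\tau_\eps^{-r}.
\]
\item As $\Lambda\to\infty$,
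\[
\sup\big\{\norm{\psi_0}/\norm{\psi(T)}\ \big|\ 0\ne\psi_0\in\Bc_R\cap\Ran\Pi_\Lambda\big\}=e^{(1+o(1))T\Lambda}.
\]
\end{enumerate}
The terms $o(1)$ are uniform for $\bar\psi_0$ in bounded subsets of $\XX$.
\end{theorem}

\begin{proof}
Fix $M\ge\norm{\bar\psi_0}_\XX+R$ and a small $\eta>0$. In each estimate below we let first $\eps\to0$, or $\Lambda\to\infty$, and then $\eta\to0$.

The upper bounds in (i) and (iv) follow from Theorem \ref{thm:holder} and Corollary \ref{cor:lip}. For (ii) and (iii) take $\tau=(1-\eta)\tau_\eps$, so that $e^{(1+\eta)\tau T}\eps=\eps^{\eta^2}$. On $\Bc_R$ we have
\[
\norm{\phi_0-\Pi^1_\tau\phi_0}\le R\tau^{-1/4},\qquad\norm{\sigma_0-\Pi^2_\tau\sigma_0}\le R,\qquad\norm{\sigma_0-\Pi^2_\tau\sigma_0}_{V^*}\le R\tau^{-1/2}.
\]
Hence, on $\mathcal D_\eps$, \eqref{master} yields
\[
\norm{\phi_0}\le(1+2\eta)R\tau^{-1/4}+\eps^{\eta^2},\qquad\norm{\sigma_0}_{V^*}\le(1+2\eta)R\tau^{-1/2}+\eps^{\eta^2}.
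\]
Since $\norm{\psi_0}_\XX\le\norm{\A^r\psi_0}$ for $r\ge1/4$, the upper bound in (iii) follows in the same way from \eqref{plain}.

For the lower bounds in (i)--(iii) take $\tau=(1+2\eta)\tau_\eps$, so that $Re^{-(1-\eta)\tau T}\le\eps$ for small $\eps$. By Weyl's law, for large $\tau$ each of $\Nc^2$ and $\Nc$ has an eigenvalue $\nu\in(\tau,(1+\eta)\tau]$. Let $\xi=(\xi_1,0)$ or $\xi=(0,\xi_2)$ be a corresponding eigenvector of $\A$, with $\norm\xi_\XX=R/(1+\eta)$. With $z$ from Theorem \ref{thm:invisible}, we have $\psi_0=\xi+z\in\mathcal D_\eps\cap\Ran\Pi_\nu$. By orthogonality, the two choices give respectively
\[
\norm{\phi_0}\ge\frac{R\,\nu^{-1/4}}{1+\eta},\qquad\norm{\sigma_0}_{V^*}\ge\frac{R\,\nu^{-1/2}}{1+\eta},
\]
which proves (ii).

We now keep the second choice, for which $\norm{\psi_0}\ge\norm{\xi_2}=\norm\xi_\XX$. Corollary \ref{cor:lip}, applied with final time $t$, gives $\norm{\psi(t)}\ge C_{\eta,t}^{-1}e^{-(1+\eta)\nu t}\norm{\psi_0}$. This proves (i). For (iii), normalise instead $\norm{\xi_2}=R\nu^{-r}/(1+\eta)$. Then $\norm{\A^rz}\le\tau^r\eta\norm{\xi_2}$, so $\norm{\A^r\psi_0}\le R$, while $\norm{\psi_0}\ge\norm{\xi_2}$. For (iv), use the first normalisation with $\tau=\Lambda/(1+\eta)$. It gives $\psi_0\in\Bc_R\cap\Ran\Pi_\Lambda$ with $\norm{\psi_0}\ge e^{(1-\eta)\tau T}\norm{\psi(T)}$.
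\end{proof}

\begin{remark}
The case $r=1/2$ of (iii) is the class $W\times V$ of the strong solutions in \cite{ABCFR,ABCFY}. There the exact rate in $\HH$ is $R\,(T/\abs{\log\eps})^{1/2}$. On families with uniformly bounded phase fields, such as bounded families of strong solutions, the upper bounds hold without \ref{A4}: it suffices to truncate $P$ and $\hh$.
\end{remark}

\begin{remark}
These rates are attained, in order of magnitude, by the Tikhonov method of \cite[Section 5]{ABCFR}. Let the true datum lie in $\XX$, with values in $[0,1]^2$, and let the measurement $\psi_{\mathrm{meas}}$ have error at most $\eps$ in $\HH$. Among such data, minimise
\[
\tfrac12\norm{\Rc(\phi_0,\sigma_0)-\psi_{\mathrm{meas}}}^2+\eps^2\int_\Omega\Big(F(\phi_0)+\tfrac12\abs{\nabla\phi_0}^2+\tfrac12\sigma_0^2\Big)\de x.
\]
Comparison with the true datum shows that the minimisers are bounded in $\XX$ and have residual $O(\eps)$. By Theorem \ref{thm:exact}, they recover the initial tumour in $H$ with error $O(\abs{\log\eps}^{-1/4})$, and the state at time $t>0$ with error at most $\eps^{t/T+o(1)}$.
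\end{remark}

\appendix
\section{Appendix}

\subsection{Proof of Lemma \ref{lem:bounded}}

Here $(\phi,\mu,\sigma)$ is a single weak solution, and constants may depend on it. Equations \eqref{eq:phi} and \eqref{eq:mu} give
\[
\partial_t\phi+\Nc^2\phi=\Nc(\phi-F'(\phi))+\chi\Nc\sigma+f,\qquad f=\mu+P(\phi)g-c\,\hh(\phi).
\]
By \ref{A3}, $\norm{P(\phi)}_{L^3}\le Cy^2$. Together with \eqref{Fbounds} and \eqref{bounds}, this yields $\norm{\phi-F'(\phi)}_V\le Ck_1y$ and $\norm f\le Ck_2y$, where
\[
k_1=y^3\in L^{8/3}(0,T),\qquad k_2=y\,(1+\norm\mu+\norm g_V)\in L^{8/5}(0,T).
\]
By \eqref{agmon} and the spectral theorem, $\norm{\Nc^\theta e^{-t\Nc^2}v}_{L^\infty}\le Ct^{-3/8-\theta/2}\norm v$ for $\theta=0,\frac12,1$. Take $t_1$ with $\phi(t_1)\in W$, which holds for almost every $t_1$, and let $I=(t_1,t_1+\beta)\cap(0,T)$. Since $\sigma\in L^\infty(0,T;H)$ and $t^{-7/8}$ is integrable, Duhamel's formula gives $y\le C_{t_1}+\mathcal Ky$ a.e.\ in $I$, where
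\[
(\mathcal Kv)(t)=C\int_{t_1}^t\big((t-t')^{-5/8}k_1(t')+(t-t')^{-3/8}k_2(t')\big)v(t')\,\de t'.
\]
By the H\"older and Hardy--Littlewood--Sobolev inequalities, the norm of $\mathcal K$ on $L^8(I)$ and on $L^{32}(I)$ is at most $C(\norm{k_1}_{L^{8/3}(I)}+\norm{k_2}_{L^{8/5}(I)})$. This is at most $1/2$ for some $\beta>0$ independent of $t_1$.

Since $\mathcal K$ is positive and $y\in L^8(I)$, iteration gives $y\le\sum_{j\ge0}\mathcal K^jC_{t_1}\in L^{32}(I)$. Hence $k_1y\in L^8(I)$ and $k_2y\in L^{16/9}(I)$. The kernels $t^{-5/8}$ and $t^{-3/8}$ lie in the dual spaces $L^{8/7}(0,T)$ and $L^{16/7}(0,T)$, so $y\in L^\infty(I)$. Finitely many such intervals cover $(t_0,T)$. \qed

\end{document}
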